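\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{org}{Organization}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ish}{I^\sharp}
\newcommand{\ina}{I^\natural}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Reduced instanton $2$-torsion and cable knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

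\begin{abstract}
We prove that the reduced singular instanton homology $\ina(S^3,K;\Z)$ of a classical knot can have $2$-torsion. The isomorphism with knot Floer homology that Kronheimer and Mrowka conjectured over $\C$ has no analogue over $\Z$ or $\F$, even for L-space knots in $S^3$. The main technical result is an exact formula: over $\F$, the reduced singular instanton homology of the $(2,q)$-cable of any knot has the same dimension as the framed instanton homology of $q/2$-surgery on that knot. It follows that two knots with the same knot Floer complex can have instanton homologies of dimensions $13$ and $5$ over $\F$. We also find a satellite operation that produces $2$-torsion precisely when the companion is nontrivial.
\end{abstract}
\maketitle

\section{Introduction}

Kronheimer and Mrowka \cite{KM3} associated two finitely generated abelian groups to a knot $K$ in a closed, connected, oriented $3$-manifold $Y$: the unreduced singular instanton homology $\ish(Y,K;\Z)$ and the reduced one $\ina(Y,K;\Z)$. This paper is about the reduced group. Over $\C$ it is isomorphic to the sutured invariant $KHI(Y,K)$ \cite[Proposition 1.4]{KM3}, which they had conjectured to be isomorphic to knot Floer homology $\hfk(Y,K;\C)$ \cite[Conjecture 7.24]{KM1}. Both $\ina$ and $\hfk$ are defined over the integers, so one can ask how far the comparison extends.

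\begin{quest}\label{qu}
Let $K$ be a knot in $S^3$. Is $\ina(S^3,K;\Z)$ always free of $2$-torsion? Do $\ina(S^3,K;\F)$ and $\hfk(S^3,K;\F)$ always have the same dimension?
\end{quest}

There is some evidence for a positive answer. Over $\F$, each of the two groups is the limit of a spectral sequence from the reduced Khovanov homology of the mirror \cite{KM3,Na}. For quasi-alternating knots, both have dimension $\det K$ and there is no $2$-torsion \cite{KM3,MO}. The $2$-torsion that Bhat, Li and Ye \cite{BLY} found for fibered knots lies in the unreduced group. It is already present for the trefoil, whose reduced group is free. To our knowledge, no knot in $S^3$ was known to have torsion in $\ina$.

We answer both parts of Question \ref{qu} in the negative. For odd $q$, let $J_{2,q}$ denote the $(2,q)$-cable of a knot $J$, which has winding number two.

\begin{thm}\label{thm: trefoil}
Let $C_q$ be the $(2,q)$-cable of the right-handed trefoil. Then
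\[\dim\ina(S^3,C_q;\F)=8+|q-8|,\]
and $\ina(S^3,C_q;\Z)$ has $2$-torsion if and only if $q\le 7$. For $q=3,5,7$ the dimensions are as follows.
\[
\begin{array}{c|ccc}
q&3&5&7\\\hline
\dim\ina(S^3,C_q;\F)&13&11&9\\
\dim\ina(S^3,C_q;\C)&5&5&7\\
\dim\hfk(S^3,C_q;\F)&5&5&7
\end{array}
\]
\end{thm}

\begin{cor}\label{cor: CFK}
The dimension of $\ina(S^3,K;\F)$ is not determined by the knot Floer complex $CFK^\infty(K)$, and its ratio to $\dim\hfk(S^3,K;\F)$ is unbounded.
\end{cor}

The torsion is not special to the trefoil.

\begin{thm}\label{thm: all}
Let $J\subset S^3$ be any knot and let $L=(J_{2,3})_{2,13}$. Then $\ina(S^3,L;\Z)$ has $2$-torsion if and only if $J$ is nontrivial.
\end{thm}

\begin{rem}
Characteristic two was known to be exceptional in other $3$-manifolds. The framed instanton homology $\ish(S^3_1(J);\Z)$ has $2$-torsion for every nontrivial $J$ \cite{LY3}; see also \cite{Bh,GME,LY4}. The closest earlier result is due to Ye \cite{Ye}. For all but one finite slope $s$, he showed that the dual knot $\widetilde J_s\subset S^3_s(J)$ satisfies
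\begin{equation}\label{eq: Ye}
\dim\ina(S^3_s(J),\widetilde J_s;\F)=\dim\ish(S^3_s(J);\F).
\end{equation}
This yields $2$-torsion in $\ina$ for a knot in the Poincar\'e sphere, for example. Such an identity cannot hold for a nontrivial knot in $S^3$, because $\ish(S^3;\F)$ is one-dimensional. We emphasize that our results do not contradict the conjecture of Kronheimer and Mrowka over $\C$.
\end{rem}

\subsection{Sketch of the proof}

We start from the idea of \cite{BLY}. There, the map in Bhat's distance-two surgery triangle \cite{Bh} is factored, the octahedral lemma turns the factorization into a formula for $\ish(Y,K)$, and torsion is detected by comparing two coefficient fields. The comparison rests on the relations
\begin{equation}\label{eq: basic}
\tfrac12\dim\ish(Y,K;\F)=\dim\ina(Y,K;\F)\ \ge\ \dim\ina(Y,K;\C)=\dim KHI(Y,K);
\end{equation}
see \cite[Corollary 8.7]{DS} and \cite[\S1.1]{BLY}. By the universal coefficient theorem, the difference between the two sides of the inequality is even. It is positive exactly when $\ina(Y,K;\Z)$ has $2$-torsion.

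The factorization in \cite{BLY} is over $\C$, and the inequality in \eqref{eq: basic} is their source of information over $\F$. To show that this inequality is strict, we need a factorization that holds over $\F$ and has a computable rank. We find one when a surgery on the knot contains a projective plane. It gives the main technical result.

\begin{thm}\label{thm: formula}
Let $K\subset S^3$ be a knot, and suppose that $S^3_n(K)\cong Y\#\rp^3$ for an integer $n$. Then
\[\dim\ina(S^3,K;\F)=\dim\ish(Y;\F).\]
In particular, for every knot $J\subset S^3$ and every odd integer $q$,
\[\dim\ina(S^3,J_{2,q};\F)=\dim\ish(S^3_{q/2}(J);\F).\]
\end{thm}

The map in Bhat's triangle is a sum of two cobordism maps, whose bundles differ along a sphere $\Omega$ of square $-2$. The projective plane meets $\Omega$ an odd number of times. Each of the two surfaces gives a symmetry of the cobordism maps, and together these symmetries let us trade $\Omega$ for the projective plane. The map then factors through $1+\sigma$, where $\sigma$ is an involution, and $1+\sigma$ has exactly half rank.

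Over $\C$ we only need an upper bound, which comes from sutured manifold theory.

\begin{prop}\label{prop: upper}
For every knot $K\subset S^3$ and every integer $m$,
\[\dim KHI(S^3,K_{2,2m+1})\le\dim KHI(S^3_m(K),\widetilde K_m)+\dim KHI(S^3_{m+1}(K),\widetilde K_{m+1}).\]
\end{prop}

\begin{rem}
Together with the spectral sequence of \cite{KM3}, Theorem \ref{thm: formula} bounds $\dim\ish(S^3_{q/2}(J);\F)$ from above by the dimension of the reduced Khovanov homology of $J_{2,q}$ over $\F$. No symmetry of $J$ is required.
\end{rem}

\subsection{Relation to Heegaard Floer homology}

Proposition \ref{prop: upper} is modeled on a count in Heegaard Floer theory, which can be read from the cabling formula of Hanselman and Watson \cite{HW}. Theorem \ref{thm: formula} has no such counterpart: $\widehat{HF}$ of $3/2$-surgery on the trefoil has dimension $3$, while $\hfk(S^3,C_3)$ has dimension $5$.

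The two statements are reconciled by \eqref{eq: Ye}. Away from the exceptional slope, Theorem \ref{thm: formula} says that $\dim\ina(S^3,K_{2,2m+1};\F)$ is again a sum of contributions from the dual knots $\widetilde K_m$ and $\widetilde K_{m+1}$. Cabling thus carries the torsion of dual knots back into $S^3$. We do not use \eqref{eq: Ye} in the proofs.

Our method does not determine the orders of the torsion elements, and it says nothing about odd primes.

\begin{quest}
Can $\ina(S^3,K;\Z)$ contain an element of order $4$, or a nonzero element of odd order?
\end{quest}

\begin{org}
In \S\ref{sec: strategy} we state the results that we quote and deduce the main theorems from three propositions. Two of these concern sutured manifolds and are proved in \S\ref{sec: topology}. The third is the factorization, which is proved in \S\ref{sec: factor}.
\end{org}

\section{Strategy of the proofs}\label{sec: strategy}

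For a knot $K\subset S^3$, let $X_K$ be its exterior. For a slope $s\in\Q\cup\{\infty\}$, let $\ga_s\subset\partial X_K$ be a pair of oppositely oriented curves of slope $s$. We put
\[
d_s(K)=\dim\ish(S^3_s(K);\F),\qquad c_s(K)=\dim\ish(S^3_s(K);\C),\qquad \ka_s(K)=\dim SHI(X_K,\ga_s).
\]
Thus $\ka_s(K)=\dim KHI(S^3_s(K),\widetilde K_s)$ and $\ka_\infty(K)=\dim KHI(S^3,K)$. We use Gordon's description of surgeries on cables \cite[Corollary 7.3]{Go}:
\begin{equation}\label{eq: Gordon}
S^3_{2q}(J_{2,q})\cong S^3_{q/2}(J)\#\rp^3,\qquad S^3_{a/b}(J_{2,q})\cong S^3_{a/(4b)}(J)\quad\text{if }a=2qb\pm1.
\end{equation}

\subsection{Cobordism maps and bundle data}

In this subsection the coefficients are $\F$, so there are no signs. For an unoriented closed $1$-manifold $\omega\subset Y$, let $\ish_\omega(Y)$ be the framed instanton homology for the bundle whose $w_2$ is dual to $\omega$. Let $W$ be a cobordism from $Y_0$ to $Y_1$, and let $\nu\subset W$ be a possibly non-orientable surface with boundary $\omega_0\sqcup\omega_1$. These induce a map
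\[\ish_\nu(W):\ish_{\omega_0}(Y_0)\to\ish_{\omega_1}(Y_1).\]
Empty subscripts are omitted. The path between the basepoints is always chosen away from the handles and surfaces under discussion. We need the following standard properties; see \cite[\S\S4--5]{KM3} and \cite[\S7]{Sc}.

\begin{enumerate}
\item[(P1)] The maps respect composition. They are invariant under diffeomorphisms of $W$ that fix the boundary and a neighborhood of the path.
\item[(P2)] If $\partial\nu=\partial\nu'$ and $[\nu\cup\nu']=0$ in $H_2(W;\Z/2)$, then $\ish_\nu(W)=\ish_{\nu'}(W)$. Hence $\ish_{\nu+\rho}(W)$ makes sense for a class $\rho\in H_2(W;\Z/2)$.
\item[(P3)] The groups are relatively $\Z/4$-graded and the maps are homogeneous. By the index formula, replacing $\nu$ by $\nu+\rho$ changes the degree by $2(\rho\cdot\rho)$ modulo $4$.
\item[(P4)] There is a K\"unneth isomorphism $\ish_{\omega\cup\omega'}(Y\#Y')\cong\ish_\omega(Y)\otimes\ish_{\omega'}(Y')$, which is natural for split cobordisms.
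\item[(P5)] If $Y$ is a rational homology sphere, then $\dim\ish(Y)\equiv|H_1(Y;\Z)|$ modulo $2$.
\end{enumerate}

For $\rho\in H_2(Y;\Z/2)$, define
\[\sigma_\rho=\ish_{[0,1]\times\omega+\rho}([0,1]\times Y):\ish_\omega(Y)\to\ish_\omega(Y).\]
By (P1) and (P2), this is an involution. If $\omega$ and $\omega'$ are homologous modulo $2$, a surface in $[0,1]\times Y$ between them induces an isomorphism $\ish_\omega(Y)\cong\ish_{\omega'}(Y)$. By the same two properties, this isomorphism commutes with $\sigma_\rho$.

\subsection{Triangles in singular instanton homology}

For a framed knot $K\subset Y$, let $W^m_{m+1}:Y_m(K)\to Y_{m+1}(K)$ be the cobordism obtained by attaching a $(-1)$-framed $2$-handle along a meridian of $K$. Fix $n$ and put
\[W=W^n_{n+1}\circ W^{n-1}_n.\]
The cocore of the first handle and the core of the second form a sphere $\Omega\subset W$ of self-intersection $-2$. It meets the middle level $Y_n(K)$ in a meridian of $K$.

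\begin{prop}[{\cite[Theorem 5.1]{Bh} and \cite[\S2.3]{BLY}}]\label{prop: Bhat}
With $\F$ coefficients, there is an exact triangle
\[
\xymatrix{
\ish(Y_{n-1}(K))\ar[rr]^{\ish(W)+\ish_\Omega(W)}&&\ish(Y_{n+1}(K))\ar[dl]\\
&\ish(Y,K).\ar[ul]&
}
\]
\end{prop}

The triangle is due to Bhat, and the description of the horizontal map is due to Bhat, Li and Ye.

For a linear map $h$ between finite-dimensional spaces, write $\df h=\dim\ker h+\dim\coker h$. This is the dimension of the third term in any exact triangle containing $h$. In Floer's surgery triangle \cite[Theorem 2.1]{Sc}, we may place the extra bundle on the vertex $S^3$, so that the opposite cobordism carries no bundle data; compare \cite[\S4.2]{BLY}. Hence, for every $K\subset S^3$ and $m\in\Z$,
\begin{equation}\label{eq: Floer}
\df\ish(W^m_{m+1})=1,\qquad\text{and in particular}\qquad|d_m(K)-d_{m+1}(K)|=1.
\end{equation}

\begin{lem}\label{lem: dual}
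For every $K\subset S^3$ and $m\in\Z$, we have $2\ka_m(K)\le d_{m-1}(K)+d_{m+1}(K)$.
\end{lem}

\begin{proof}
The slopes $m+1,\infty,m-1$ are three consecutive framings of the dual knot $\widetilde K_m$. Proposition \ref{prop: Bhat} for this knot gives $\dim\ish(S^3_m(K),\widetilde K_m;\F)\le d_{m-1}(K)+d_{m+1}(K)$. Now apply \eqref{eq: basic}.
\end{proof}

We also quote two results about surgeries in characteristic two.

\begin{thm}[{Ghosh--Miller Eismeier \cite{GME}; see also \cite{LY4}}]\label{thm: GME}
For every knot $J\subset S^3$, there are integers $M(J)\in4\Z$ and $r_2(J)\ge|M(J)|$ such that
\[d_{a/b}(J)=b\,r_2(J)+|a-b\,M(J)|\]
whenever $a,b$ are coprime, $b>0$ and $a/b\ne M(J)$.
\end{thm}

\begin{thm}[{Li--Ye \cite{LY3}}]\label{thm: one}
If $J\subset S^3$ is nontrivial, then $\ish(S^3_1(J);\Z)$ has $2$-torsion. Equivalently, $c_1(J)\le d_1(J)-2$.
\end{thm}

\subsection{Triangles in sutured instanton homology}

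Let $s,t,u$ be slopes that are pairwise at distance one. By \cite[Lemma 4.9]{LY1}, in the form given in \cite[Proposition 2.1]{BLY}, there is an exact triangle whose terms are $SHI(X_K,\ga_s)$, $SHI(X_K,\ga_t)$ and $\ish(S^3_u(K);\C)$. Indeed, frame $\widetilde K_s$ so that $t$ is its $1$-framing; then $u$ is its $0$-framing or its $2$-framing. Therefore
\begin{equation}\label{eq: Farey}
\ka_s(K)\le\ka_t(K)+c_u(K).
\end{equation}

In this notation, Proposition \ref{prop: upper} reads
\begin{equation}\label{eq: upper}
\ka_\infty(K_{2,2m+1})\le\ka_m(K)+\ka_{m+1}(K).
\end{equation}
We prove it in \S\ref{sec: topology}, along with the following.

\begin{prop}\label{prop: annulus}
For every $J\subset S^3$ and every odd $q$, we have $\ka_{2q}(J_{2,q})\le2\,\ka_{q/2}(J)$.
\end{prop}

\subsection{Proofs of the main results}

The following proposition is proved in \S\ref{sec: factor}.

\begin{prop}\label{prop: factor}
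Suppose $K\subset S^3$ and $S^3_n(K)\cong Y\#\rp^3$. Let $\rho$ be the class of a projective plane in the second summand. With $\F$ coefficients, the following diagram commutes:
\[
\xymatrix@C=3.2cm{
\ish(S^3_{n-1}(K))\ar[r]^{\ish(W)+\ish_\Omega(W)}\ar[d]_{\ish(W^{n-1}_n)}&\ish(S^3_{n+1}(K))\\
\ish(S^3_n(K))\ar[r]^{1+\sigma_\rho}&\ish(S^3_n(K)).\ar[u]_{\ish(W^n_{n+1})}
}
\]
Moreover, $\df(1+\sigma_\rho)=2\dim\ish(Y;\F)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: formula}]
Put $D=\dim\ish(Y;\F)$. The group $H_1(Y)\oplus\Z/2$ is cyclic, so $H_1(Y)$ has odd order. Hence $D$ is odd by (P5).

For composable linear maps $h_1$ and $h_2$, the octahedral lemma puts the cones of $h_1$, $h_2$ and $h_2h_1$ in an exact triangle. So composing on either side with a map $h$ changes $\df$ by at most $\df h$. Apply this to the two vertical maps in Proposition \ref{prop: factor}. With Proposition \ref{prop: Bhat} and \eqref{eq: Floer}, we obtain
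\[\bigl|\dim\ish(S^3,K;\F)-2D\bigr|\le2.\]
By \eqref{eq: basic}, it follows that $|\dim\ina(S^3,K;\F)-D|\le1$.

The dimension of $\ina(S^3,K;\F)$ has the same parity as that of $KHI(S^3,K)$. The latter is odd, because its graded Euler characteristic is the Alexander polynomial up to sign \cite{KM2}. Thus $\dim\ina(S^3,K;\F)=D$. The statement about cables follows from \eqref{eq: Gordon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: trefoil}]
Let $T$ be the right-handed trefoil. Since $S^3_5(T)$ is a lens space, Theorem \ref{thm: GME} gives $r_2(T)+|5-M(T)|=5$. This forces $r_2(T)=M(T)\in\{0,4\}$. The value $0$ would give $d_1(T)=1$, contrary to Theorem \ref{thm: one}. Hence $r_2(T)=M(T)=4$, and Theorem \ref{thm: formula} yields
\[\dim\ina(S^3,C_q;\F)=d_{q/2}(T)=8+|q-8|.\]
It remains to compare this number with $\ka_\infty(C_q)$. We use $\ka_\infty(T)=3$ and the formula $c_{a/b}(T)=b+|a-b|$ of Baldwin and Sivek \cite{BS}.

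Suppose $q\ge9$. The dimension over $\F$ is then $q$. By \cite{KM2}, we have $\ka_\infty(C_q)\ge\det C_q=q$. So equality holds in \eqref{eq: basic}, and there is no $2$-torsion.

Suppose $q\in\{3,5,7\}$. By \eqref{eq: Gordon}, we have $S^3_{2q+1}(C_q)\cong S^3_{(2q+1)/4}(T)$. As $(2q+1)/4>1$, this is both an instanton L-space over $\C$ and a Heegaard Floer L-space. By \cite[Theorem 1.9]{LY2} and \cite{OS}, the dimensions of $KHI(S^3,C_q)$ and $\hfk(S^3,C_q;\F)$ both equal the number of nonzero terms in the Alexander polynomial. The three polynomials are
\begin{gather*}
t^3-t^2+1-t^{-2}+t^{-3},\qquad t^4-t^3+1-t^{-3}+t^{-4},\\
t^5-t^4+t-1+t^{-1}-t^{-4}+t^{-5}.
\end{gather*}
This gives the table, and hence $2$-torsion in each case.

Finally, suppose $q=2m+1\le1$. For every integer $k$, the inequality \eqref{eq: Farey} gives
\[\ka_k(T)\le\ka_\infty(T)+c_{k+1}(T)=4+|k|.\]
By \eqref{eq: upper},
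\[\ka_\infty(C_q)\le8+|m|+|m+1|=8+|q|<16-q=\dim\ina(S^3,C_q;\F).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: CFK}]
The knot $C_3$ and the torus knot $T(3,4)$ are L-space knots with the same Alexander polynomial. Their knot Floer complexes are therefore homotopy equivalent \cite{OS}. The reduced Khovanov homology of $T(3,4)$ is free of rank $5$, so the spectral sequence of \cite{KM3} gives $\dim\ina(S^3,T(3,4);\F)\le5$. Equality holds by \eqref{eq: basic}, since the Alexander polynomial has five nonzero terms. For $C_3$ the dimension is $13$.

Both $\ina$ and $\hfk$ satisfy a K\"unneth formula over a field. For the connected sum of $k$ copies of $C_3$, the two dimensions are $13^k$ and $5^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: all}]
If $J$ is the unknot, then $L=C_{13}$, and there is no $2$-torsion by Theorem \ref{thm: trefoil}.

Suppose $J$ is nontrivial. Put $K=J_{2,3}$, $x=d_1(J)$ and $y=d_2(J)$. Since $M(J)\in4\Z$, the formula of Theorem \ref{thm: GME} is linear in $(a,b)$ on the range $1\le a/b\le3$. Hence $|x-y|=1$ and
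\[d_3(J)=2y-x,\qquad d_{3/2}(J)=x+y,\qquad d_{7/4}(J)=x+3y,\qquad d_{13/8}(J)=3x+5y.\]
By Theorem \ref{thm: formula} and \eqref{eq: Gordon},
\begin{equation}\label{eq: L}
\dim\ina(S^3,L;\F)=d_{13/2}(K)=d_{13/8}(J)=3x+5y.
\end{equation}

We next bound $\ka_6(K)$ and $\ka_7(K)$. Lemma \ref{lem: dual} gives $\ka_2(J)\le y$. By \eqref{eq: Farey} and Theorem \ref{thm: one},
\[\ka_{3/2}(J)\le\ka_2(J)+c_1(J)\le x+y-2.\]
Proposition \ref{prop: annulus} then gives $\ka_6(K)\le2x+2y-4$.

By \eqref{eq: Gordon}, we have $d_7(K)=d_{7/4}(J)=x+3y$. By \eqref{eq: Floer}, both $d_6(K)$ and $d_8(K)$ are at most $x+3y+1$. So Lemma \ref{lem: dual} gives $\ka_7(K)\le x+3y+1$.

Now \eqref{eq: upper} with $m=6$ yields
\[\dim KHI(S^3,L)\le\ka_6(K)+\ka_7(K)\le3x+5y-3.\]
Comparison with \eqref{eq: L} shows that the inequality in \eqref{eq: basic} is strict.
\end{proof}

\section{Topology of cables}\label{sec: topology}

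This section proves Propositions \ref{prop: upper} and \ref{prop: annulus}. The coefficients are $\C$. We use three facts about a balanced sutured manifold $(N,\ga)$.

\begin{enumerate}
\item[(S1)] Let $a$ be a properly embedded arc from $R_+(\ga)$ to $R_-(\ga)$ with $[a]=0$ in $H_1(N,\partial N;\Q)$. Removing a neighborhood of $a$ and adding its meridian to the suture does not decrease $\dim SHI$ \cite[\S3]{LY1}.
\item[(S2)] Suppose $(N,\ga)$ is taut and $\Delta$ is a properly embedded disk meeting $\ga$ in four points. Then $SHI(N,\ga)$ is isomorphic to the direct sum of the groups of the two sutured manifolds obtained by decomposing along $\Delta$ and along $-\Delta$ \cite[\S4]{GL}.
\item[(S3)] Decomposing along a product annulus whose boundary curves are homologically nontrivial in $R_\pm(\ga)$ preserves $SHI$. The group of a disjoint union is the tensor product of the groups of the components \cite[\S\S6--7]{KM1}.
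\end{enumerate}

The combination of a tunnel with a disk decomposition follows the approach of Li and Ye \cite{LY1}.

\subsection{The M\"obius band}

\begin{proof}[Proof of Proposition \ref{prop: upper}]
Put $q=2m+1$. The cable $K'=K_{2,q}$ bounds a M\"obius band $B$ with core $K$. A regular neighborhood $V$ of $B$ is a tubular neighborhood of $K$. Let $a$ and $a'$ be disjoint essential arcs in $B$. Each of the two components of $K'\setminus\partial a$ contains one endpoint of $a'$. Place the two meridional sutures of $X_{K'}$ at these endpoints. Then $a$ runs from $R_+$ to $R_-$.

Let $(N,\ga)$ be the result of removing $a$ and adding its meridian to the suture. Since $H_1(X_{K'},\partial X_{K'})=0$, (S1) gives
\begin{equation}\label{eq: tunnel}
\ka_\infty(K')\le\dim SHI(N,\ga).
\end{equation}
In particular $SHI(N,\ga)\ne0$. The manifold $N$ is irreducible, being the exterior of a connected graph in $S^3$. Hence $(N,\ga)$ is taut \cite{KM1}.

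The surface $\Delta=B\cap N$ is a rectangle. Two of its sides run along $K'$, and two run along $a$. Each side meets $\ga$ once, so (S2) applies. Cutting $N$ along $\Delta$ gives $X_K$. The torus $\partial X_K=\partial V$ contains two copies $\Delta_\pm$ of $\Delta$, and $\ga$ is cut into four arcs, each running from $\Delta_+$ to $\Delta_-$.

We identify these arcs. The two arcs coming from the meridians of $K'$, together with the copies of $a'$ in $\Delta_\pm$, form a meridian $\mu$ of $V$. The two arcs coming from the meridian of $a$, together with the copies of the core of $B$ in $\Delta_\pm$, form the boundary $\phi$ of the normal interval bundle of $B$ along its core. In Seifert coordinates, $[\phi]=2\lambda+q\mu$. The curves $\phi$ and $\mu$ cross once in $\Delta_+$, once in $\Delta_-$, and nowhere else. The two crossings have the same sign, because $|\phi\cdot\mu|=2$.

The suture after the decomposition is obtained from $\phi\cup\mu$ by smoothing both crossings. The four corners of $\Delta$ lie alternately in $R_+(\ga)$ and $R_-(\ga)$. The decomposition joins one diagonal pair of corners through $\Delta_+$, and the other pair through $\Delta_-$. On the other hand, the identification of $\Delta_+$ with $\Delta_-$ reverses the orientation of $\partial V$ and preserves the pieces of $\phi$ and of $\mu$. These two reversals cancel, so the two crossings are smoothed with the same handedness.

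The new suture is therefore the oriented resolution of $\phi$ with $\mu$ or with $-\mu$. It consists of two parallel curves, with total class
\[\phi\pm\mu=2\Bigl(\lambda+\frac{q\pm1}{2}\,\mu\Bigr).\]
Reversing the orientation of $\Delta$ exchanges the two pairs of corners, and hence the two signs. So the two decompositions give $(X_K,\ga_m)$ and $(X_K,\ga_{m+1})$. By (S2),
\[\dim SHI(N,\ga)=\ka_m(K)+\ka_{m+1}(K).\]
Together with \eqref{eq: tunnel}, this proves the proposition.
\end{proof}

\subsection{The cabling annulus}

\begin{proof}[Proof of Proposition \ref{prop: annulus}]
The cabling annulus of $J_{2,q}$ has boundary slope $2q$. Arrange that its two boundary curves are the cores of $R_+(\ga_{2q})$ and $R_-(\ga_{2q})$. It is then a product annulus as in (S3).

Decomposing along it gives two pieces. One is $(X_J,\ga_{q/2})$. The other is a solid torus with two parallel sutures, each of winding number two. This is $(X_U,\ga_2)$ for the unknot $U$. By \eqref{eq: Farey}, we have $\ka_2(U)\le\ka_\infty(U)+c_1(U)=2$, and the proposition follows.
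\end{proof}

\section{The factorization}\label{sec: factor}

This section proves Proposition \ref{prop: factor}. All coefficients are $\F$. We keep its notation, and regard $\rho$ also as a class in $H_2(W;\Z/2)$, carried by the middle level.

Let $\omega=\Omega\cap S^3_n(K)$. This curve is a meridian of $K$, so it generates $H_1(S^3_n(K);\Z/2)\cong\Z/2$. The class $\rho$ is nonzero in $H_2(S^3_n(K);\Z/2)$. Poincar\'e duality gives
\begin{equation}\label{eq: odd}
\rho\cdot\Omega=\rho\cdot\omega=1\in\Z/2.
\end{equation}
We compare the maps associated with the four classes $0$, $\rho$, $\Omega$ and $\rho+\Omega$.

\subsection{Twisting along the sphere}

The first lemma uses the reflection in a sphere of square $-2$, a familiar symmetry in Donaldson theory; see \cite{FM}, and compare the relations in \cite{FS}.

\begin{lem}\label{lem: sphere}
We have $\ish_\rho(W)=\ish_{\rho+\Omega}(W)$.
\end{lem}

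\begin{proof}
The Dehn twist along $\Omega$ is an orientation-preserving diffeomorphism of $W$, supported in a tubular neighborhood of $\Omega$. It changes each fiber disk of this neighborhood, relative to its boundary, by the class $\pm[\Omega]$. So it acts on $H_2(W;\Z/2)$ by $z\mapsto z+(z\cdot\Omega)\Omega$. By \eqref{eq: odd}, it takes $\rho$ to $\rho+\Omega$. Now apply (P1) and (P2).
\end{proof}

\subsection{The projective plane}

\begin{lem}\label{lem: RP3}
Let $\omega_0\subset\rp^3$ be a projective line and let $\rho$ be the class of $\rp^2$. Then $\sigma_\rho$ is the identity on $\ish_{\omega_0}(\rp^3)$.
\end{lem}

\begin{proof}
The critical set of the Chern--Simons functional that defines $\ish_{\omega_0}(\rp^3)$ is
\[\{A\in SU(2)\mid A^2=-1\}\cong S^2.\]
It is Morse--Bott nondegenerate, because $\pi_1(\rp^3)$ is finite. After a small perturbation, the chain complex has two generators, whose degrees differ by $2$. Hence $\ish_{\omega_0}(\rp^3)$ is the sum of two one-dimensional spaces in distinct $\Z/4$-gradings.

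In $[0,1]\times\rp^3$ we have $\rho\cdot\rho=0$, since the projective plane can be pushed to a different level. By (P3), the involution $\sigma_\rho$ has degree zero. It therefore preserves both summands, and the only automorphism of a one-dimensional space over $\F$ is the identity.
\end{proof}

\begin{lem}\label{lem: plane}
We have $\ish_\Omega(W)=\ish_{\rho+\Omega}(W)$.
\end{lem}

\begin{proof}
Cut $\Omega$ along $\omega$ into disks $E_1\subset W^{n-1}_n$ and $E_2\subset W^n_{n+1}$. By (P1) and (P2),
\[
\ish_\Omega(W)=\ish_{E_2}(W^n_{n+1})\circ\ish_{E_1}(W^{n-1}_n),\qquad
\ish_{\rho+\Omega}(W)=\ish_{E_2}(W^n_{n+1})\circ\sigma_\rho\circ\ish_{E_1}(W^{n-1}_n),
\]
where $\sigma_\rho$ acts on $\ish_\omega(S^3_n(K))$. The curve $\omega$ is homologous modulo $2$ to the projective line $\omega_0$ in the summand $\rp^3$. So (P4) gives an isomorphism
\[\ish_\omega(S^3_n(K))\cong\ish(Y)\otimes\ish_{\omega_0}(\rp^3)\]
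under which $\sigma_\rho$ becomes $1\otimes\sigma_\rho$. This is the identity by Lemma \ref{lem: RP3}.
\end{proof}

\subsection{Fixing the rank}

\begin{proof}[Proof of Proposition \ref{prop: factor}]
Lemmas \ref{lem: sphere} and \ref{lem: plane} give $\ish_\Omega(W)=\ish_\rho(W)$. By (P1) and (P2),
\begin{equation}\label{eq: factor}
\ish(W)+\ish_\Omega(W)=\ish(W)+\ish_\rho(W)=\ish(W^n_{n+1})\circ(1+\sigma_\rho)\circ\ish(W^{n-1}_n),
\end{equation}
where $\sigma_\rho$ now acts on the group $\ish(S^3_n(K))$ with trivial bundle. This is the commutativity of the diagram.

By (P4), this group is $\ish(Y)\otimes\ish(\rp^3)$, and $\sigma_\rho$ acts on the second factor. The space $\ish(\rp^3)$ has dimension two, and $(1+\sigma_\rho)^2=0$. So $1+\sigma_\rho$ has rank $0$ or $1$ on it.

As in \cite[\S4.2]{BLY}, we remove the ambiguity by testing the exact triangle on one example. Take $K$ to be the unknot and $n=2$, so that $S^3_n(K)=\rp^3$. The groups $\ish(S^3_1(K))$, $\ish(S^3_3(K))$ and $\ish(S^3,K)$ have dimensions $1$, $3$ and $2$. By Proposition \ref{prop: Bhat}, the map $\ish(W)+\ish_\Omega(W)$ is nonzero. By \eqref{eq: factor}, the map $1+\sigma_\rho$ is nonzero on $\ish(\rp^3)$, and so it has rank $1$.

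For general $K$, it follows that $1+\sigma_\rho$ has rank $\dim\ish(Y)$ on a space of dimension $2\dim\ish(Y)$. Hence $\df(1+\sigma_\rho)=2\dim\ish(Y)$.
\end{proof}

\begin{thebibliography}{GME}

\bibitem[Bh]{Bh} D.~Bhat, \emph{Surgery exact triangles in instanton theory}, preprint, 2023.

\bibitem[BLY]{BLY} D.~Bhat, Z.~Li and F.~Ye, \emph{Instanton $2$-torsion and fibered knots}, arXiv:2512.24206.

\bibitem[BS]{BS} J.~A.~Baldwin and S.~Sivek, \emph{Framed instanton homology and concordance}, J. Topol. \textbf{14} (2021).

\bibitem[DS]{DS} A.~Daemi and C.~Scaduto, \emph{Equivariant aspects of singular instanton Floer homology}, Geom. Topol. \textbf{28} (2024).

\bibitem[FM]{FM} R.~Friedman and J.~W.~Morgan, \emph{On the diffeomorphism types of certain algebraic surfaces. II}, J. Differential Geom. \textbf{27} (1988).

\bibitem[FS]{FS} R.~Fintushel and R.~J.~Stern, \emph{The blowup formula for Donaldson invariants}, Ann. of Math. \textbf{143} (1996).

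\bibitem[GL]{GL} S.~Ghosh and Z.~Li, \emph{Decomposing sutured monopole and instanton Floer homologies}, Selecta Math. \textbf{29} (2023).

\bibitem[GME]{GME} S.~Ghosh and M.~Miller Eismeier, \emph{Framed instanton homology and Fr{\o}yshov's $q_3$ invariant}, preprint, 2025.

\bibitem[Go]{Go} C.~McA.~Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. \textbf{275} (1983).

\bibitem[HW]{HW} J.~Hanselman and L.~Watson, \emph{Cabling in terms of immersed curves}, Geom. Topol. \textbf{27} (2023).

\bibitem[KM1]{KM1} P.~B.~Kronheimer and T.~S.~Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010).

\bibitem[KM2]{KM2} P.~B.~Kronheimer and T.~S.~Mrowka, \emph{Instanton Floer homology and the Alexander polynomial}, Algebr. Geom. Topol. \textbf{10} (2010).

\bibitem[KM3]{KM3} P.~B.~Kronheimer and T.~S.~Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{113} (2011).

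\bibitem[LY1]{LY1} Z.~Li and F.~Ye, \emph{Instanton Floer homology, sutures, and Heegaard diagrams}, J. Topol. \textbf{15} (2022).

\bibitem[LY2]{LY2} Z.~Li and F.~Ye, \emph{$SU(2)$ representations and a large surgery formula}, preprint, 2021.

\bibitem[LY3]{LY3} Z.~Li and F.~Ye, \emph{$2$-torsion in instanton Floer homology}, Adv. Math. (2025).

\bibitem[LY4]{LY4} Z.~Li and F.~Ye, \emph{Instanton dimensions of knot surgeries over arbitrary fields}, preprint, 2025.

\bibitem[MO]{MO} C.~Manolescu and P.~Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of the G\"okova Geometry--Topology Conference 2007.

\bibitem[Na]{Na} G.~Nahm, \emph{Spectral sequences in unoriented link Floer homology}, preprint, 2025.

\bibitem[OS]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005).

\bibitem[Sc]{Sc} C.~Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. \textbf{8} (2015).

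\bibitem[Ye]{Ye} F.~Ye, \emph{Singular instanton homology of dual knots}, preprint, 2025.

\end{thebibliography}

\end{document}
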